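\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathbf K}
\newcommand{\HH}{\mathcal H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Scattering and particle creation at a time-singularity]{Scattering data and particle creation at a cosmological time-singularity: arbitrary coupling and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear Klein-Gordon equation, with any mass and any curvature coupling, in FLRW universes bounded by a Big Bang, a Big Crunch, a Big Rip or a Sudden Singularity. In every case we attach complete asymptotic data to the solutions and determine their exact Hilbert space. We then compute the leading term of the Bogoliubov coefficient and obtain, in every dimension, the sharp condition for the particle creation to be finite. The only exception to this criterion is a resonance on manifolds all of whose geodesics are closed, and we show that it does occur.
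\end{abstract}

\maketitle

\section{Introduction}

At the beginning or the end of an FLRW universe, the scale factor may vanish (Big Bang, Big Crunch), diverge (Big Rip), or stay finite while one of its derivatives diverges (Sudden Singularity, Big Brake). A.~Bachelot \cite{B} studied the Klein-Gordon field at all these singularities. For some of them he showed that the asymptotic data determine the solution, and he gave sufficient conditions for the number of created particles to be finite. Our purpose is to extend the first result to every singularity and every coupling, and to find the exact range of validity of the second.

Several other works concern the classical field. The massless, minimally coupled equation at a Big Bang is treated by Alho, Fournodavlos and Franzen \cite{AFF}, by Gir\~ao, Nat\'ario and Silva \cite{GNS}, and by Fajman and Urban \cite{FU}. For general silent equations with smooth coefficients on closed manifolds, Ringstr\"om \cite{R} and Franco Grisales \cite{FG} construct asymptotic data, with some loss of derivatives. Correspondences without loss are due to Vasy \cite{V} and Cicortas \cite{C} for de Sitter asymptotics, and to Li \cite{L} for Kasner spacetimes. On the quantum side, Fulling \cite{F} considered the creation of particles between two regular times, and a solvable model of Sudden Singularity is studied in \cite{Ba}. Between two singular times, the best general result we know is \cite[Theorem 7.1]{B}.

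We keep the setting of \cite{B}. Let $(\KK,\gamma)$ be a connected complete $C^2$ Riemannian manifold of dimension $d\geq3$, and let $g=dt^2-a^2(t)\gamma$ on $(t_-,t_+)\times\KK$, with $t_\pm$ finite. We write $f=o_j(x^p)$ if $f^{(i)}(x)=o(x^{p-i})$ for $i\le j$ as $x\to0$, and we define $O_j$ likewise. The scale factor is positive and $C^l$, with $l\ge2$, and
\begin{equation}\label{a}
a(t)=c_0^\pm|t-t_\pm|^{\eta_0^\pm}+c_1^\pm|t-t_\pm|^{\eta_1^\pm}+o_l\big(|t-t_\pm|^{\eta_1^\pm}\big),\qquad c_0^\pm>0,\quad\eta_0^\pm<\eta_1^\pm .
\end{equation}
A Big Bang or Crunch has $\eta_0>0$, and is called $C^0$ if $\eta_0<1$ and $C^1$ otherwise. A Big Rip has $\eta_0<0$, and is Strong if $\eta_0\le-1$. A Sudden Singularity has $\eta_0=0$. We consider
\begin{equation}\label{kg}
\Box_gu+m^2u+\xi R_gu=0,\qquad m\ge0,\quad\xi\in\RR,
\end{equation}
and we assume that the scalar curvature $R_\gamma$ is bounded if $\xi\ne0$. Fix $t_0\in(t_-,t_+)$, and put $\tau=\int_{t_0}^t a^{-1}\in(\tau_-,\tau_+)$, $\alpha(\tau)=a(t)$ and $\varphi=a^{(d-1)/2}u$. With $\xi_c=\frac{d-1}{4d}$, equation (\ref{kg}) becomes
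\begin{gather}
\partial_\tau^2\varphi+A\varphi+V(\tau)\varphi=0,\qquad A=-\Delta_\KK+\xi R_\gamma,\label{eq}\\
V=m^2\alpha^2+(\xi-\xi_c)\Big(d(d-3)\frac{\alpha'^2}{\alpha^2}+2d\frac{\alpha''}{\alpha}\Big).\label{V}
\end{gather}
The time $\tau_\pm$ is finite iff $\eta_0^\pm<1$. At each end $V$ has an inverse square term. Its coefficient $q$ and the associated Bessel index $\nu$ are
\begin{equation}\label{q}
q=(\xi-\xi_c)\frac{d\eta_0\,((d+1)\eta_0-2)}{(1-\eta_0)^2},\qquad \nu=\sqrt{\tfrac14-q}\in[0,\infty)\cup i(0,\infty),
\end{equation}
with the convention $q=0$ if $\eta_0=1$. (For $\eta_0<1$ the square in the denominator is missing in \cite{B}; see the Appendix.)

Our results on the classical field, Theorems \ref{T1} and \ref{T2}, need only $l=2$ and cover all values of $m,\xi,\eta_0,\eta_1$. They describe the exact image of the space of Cauchy data $\HH^\sigma\times\HH^{\sigma-1}$, where $\HH^\sigma$ is the Sobolev scale of $A$. Figure \ref{fig1} lists the cases for which \cite{B} gives no isomorphism on the whole space. The splitting into two frequency dependent zones that we use is classical, see \cite{DKR,B,R}. The logarithmic correction needed for integer $\nu$ is an idea of \cite{C,L}.

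\begin{figure}[ht]
\small
\begin{tabular}{|l|l|l|}
\hline
Singularity&Result of \cite{B}&Space of asymptotic data\\ \hline
Strong Big Rip, $\xi=\xi_c$&limit of $\varphi$ only&$\HH^\sigma\times\HH^{\sigma-1}$\\
Sudden Singularity, $\eta_1<1$, $\xi\ne\xi_c$&limit of $\varphi$ only&$\HH^\sigma\times\HH^{\sigma-1}$\\
$C^0$-Big Crunch, Big Rip, $q>1/4$&$\varphi\to0$&$\HH^{\sigma-1/2}\times\HH^{\sigma-1/2}$\\
$C^0$-Big Crunch, Big Rip, $\xi\ne\xi_c$, $q\le1/4$&not treated&$\HH^{\sigma-1/2+\nu}\times\HH^{\sigma-1/2-\nu}$\\
$C^1$-Big Crunch&infrared cut-off&weighted, no cut-off\\ \hline
\end{tabular}
\caption{The classical field. For $\nu\in\NN=\{0,1,\dots\}$ there is a logarithmic correction.}\label{fig1}
\end{figure}

For the quantum field, the next term of $V$ is decisive. At a finite end, with $s=|\tau-\tau_\pm|$, write $V=V_\pm+q_\pm s^{-2}+b_\pm s^{\kappa_\pm-2}+\cdots$ with $b_\pm\ne0$. At an infinite end put $\kappa_\pm=\infty$. Theorem \ref{T3} shows that, apart from one resonant configuration, \emph{the particle creation is finite if and only if}
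\begin{equation}\label{crit}
\kappa_\pm>\max\big(d/2,\;2\Re\nu_\pm\big)\quad\text{at both ends.}
\end{equation}
For compact $\KK$ this refers to the total number of particles. For non-compact $\KK$ it refers to their local density, whose finiteness is left open in \cite{B}, and then there is no exception. The resonance requires two singularities of the same order and amplitude, and a geodesic flow of period $2(\tau_+-\tau_-)$. We give a resonant example in which (\ref{crit}) fails and the number of particles is finite. Figure \ref{fig2} compares (\ref{crit}) with \cite[Theorem 7.1]{B}. For instance, for the conformal coupling and $d=3$, the creation is finite at every Big Bang, Big Crunch and Sudden Singularity, and at a Big Rip the threshold is $\eta_0=-1/3$.

\begin{figure}[ht]
\small
\begin{tabular}{|l|c|c|c|}
\hline
Singularity&$\kappa$&Sufficient in \cite{B}&Sharp condition\\ \hline
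$\eta_0\ge1$, any $\xi$&$\infty$&in some cases $d\le5$&none\\
$0\ne\eta_0<1$, $\xi=\xi_c$, $m>0$&$\frac2{1-\eta_0}$&$\eta_0\ge\frac{l(d)-1}{l(d)+1}$&$\eta_0>1-\frac4d$\\
$\eta_0=0$, $\xi=\xi_c$, $mc_1\ne0$&$\eta_1+2$&$\eta_1>1$, $d\le5$&$\eta_1>\frac d2-2$\\
$\eta_0=0$, $\xi\ne\xi_c$, $c_1\ne0$, $\eta_1\ne1,2$&$\eta_1$&$\eta_1>3$, $d\le5$&$\eta_1>\frac d2$\\
$0\ne\eta_0<1$, $\xi\ne\xi_c$&see (\ref{Vexp})&not treated&(\ref{crit})\\ \hline
\end{tabular}
\caption{Finite particle creation. Here $l(d)=\max(2,[d/2])$.}\label{fig2}
\end{figure}

\section{The Global Cauchy Problem}

The operator $A$ is selfadjoint on $H^2(\KK)$ and bounded below \cite{B}. Fix $N$ such that $\Lambda=(A+N)^{1/2}\ge1$. For $\sigma\in\RR$ let $\HH^\sigma$ be the Hilbert space with norm $\|\Lambda^\sigma\cdot\|_{L^2}$. By interpolation and duality it is the Sobolev space $H^\sigma(\KK)$ when $|\sigma|\le2$, which includes the range $0\le\sigma\le1$ used in \cite{B}.

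We work in a spectral representation, in which $A$ is the multiplication by a function $\lambda$, and $\Lambda$ is the multiplication by $\ell=(\lambda+N)^{1/2}$. Then (\ref{eq}) reads
\begin{equation}\label{mode}
\psi''+(\lambda+V)\psi=0 .
\end{equation}
For a non-zero solution, a differentiation gives
\begin{equation}\label{en}
E_\psi:=\big(|\psi|^2+\ell^{-2}|\psi'|^2\big)^{1/2},\qquad |(\ln E_\psi)'|\le\frac{|V-N|}{2\ell}.
\end{equation}
The norm of $(\varphi,\partial_\tau\varphi)$ in $\HH^\sigma\times\HH^{\sigma-1}$ is the $L^2$ norm of $\ell^\sigma E_\psi$. Hence the Cauchy problem is globally well posed in this space. The map $(u,\partial_tu)(t_0)\mapsto(\varphi,\partial_\tau\varphi)(0)$ is an isomorphism of it, so we state all results for $\varphi$. We write $[f,g]=fg'-f'g$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $\lambda$.

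We shall use the Hankel type solution of $h''+(1+qx^{-2})h=0$,
\begin{equation}\label{h}
h(x)=\sqrt{2/\pi}\,(-ix)^{1/2}K_\nu(-ix),\qquad0\le\arg x\le\pi/2 .
\end{equation}
The following facts are in \cite[Chapter 10]{NIST}. At infinity, $h(x)=e^{ix}(1-\frac{iq}{2x}+\cdots)$, and this complete expansion may be differentiated. Thus, on $(0,\infty)$, $[h,\bar h]=-2i$, and $|h|^2-1$ is a symbol of order $-2$ at infinity. At zero, $h$ is asymptotic to a non-zero multiple of $x^{1/2-\nu}$ if $\nu>0$, and of $x^{1/2}\ln x$ if $\nu=0$. If $\nu$ is imaginary, its leading part is a non-zero combination of $x^{1/2\pm\nu}$. These asymptotics may also be differentiated. Finally, $K_\nu$ is real on $(0,\infty)$, and positive if $\nu$ is real.

\section{At a $C^0$-Big Crunch, a Big Rip or a Sudden Singularity}\label{S3}

Here $\eta_0^+<1$. The results at $t_-$ follow by time reversal. We use the variable $s=\tau_+-\tau$, and in this section derivatives and Wronskians are taken with respect to $s$. Put $\nu=\nu_+$, $\nu'=\Re\nu$ and $J=[\nu']$, the integer part of $\nu'$. Let
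$$\cc=4^{-\nu}(\nu!)^{-2}\ \text{ if }\nu\in\NN,\qquad \cc=0\ \text{ otherwise.}$$
By (\ref{Vexp}), $V=qs^{-2}+O(s^{\epsilon-2})$ for some $\epsilon\in(0,1)$, which we decrease when necessary.

The perturbation $O(s^{\epsilon-2})$ may hide the second asymptotic datum if the field is compared with pure powers of $s$. We therefore build the profiles from the exact solutions of $y''+Vy=0$.

The Green kernel $G(s,r)=\sqrt{sr}\,\nu^{-1}\sinh(\nu\ln(s/r))$ of $\partial_s^2+qs^{-2}$, understood as a limit if $\nu=0$, satisfies
\begin{equation}\label{G}
|G(s,r)|+s|\partial_sG(s,r)|\lesssim s^{\frac12+\nu'}r^{\frac12-\nu'}\big(1+\ln(s/r)\big),\qquad0<r\le s .
\end{equation}
For any kernel with this bound,
\begin{equation}\label{G2}
|f|\le s^p,\quad p>\nu'-\tfrac32\quad\Longrightarrow\quad\int_0^sG(s,r)f(r)\,dr=O_1(s^{p+2}).
\end{equation}
Hence a contraction argument on a small interval $(0,s_*]$, with $s_*\le\min(1,\tau_+)$, gives a solution $y=s^{\frac12+\nu}+O_1(s^{\frac12+\nu'+\epsilon})$ of $y''+Vy=0$, with $|y|\asymp s^{\frac12+\nu'}$. We put
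$$y_1=y,\quad y_0=y\int_s^{s_*}y^{-2}\quad(\nu\text{ real}),\qquad\quad y_1=\frac{\Im y}{|\nu|},\quad y_0=\Re y\quad(\nu\text{ imaginary}).$$
These solutions are real, and $[y_0,y_1]=1$. From now on $G(s,r)=y_0(r)y_1(s)-y_0(s)y_1(r)$ is the Green kernel of $\partial_s^2+V$. It satisfies (\ref{G}) too. This is immediate for imaginary $\nu$, and for real $\nu$ it follows from $G(s,r)=y(s)y(r)\int_r^sy^{-2}$.

Next let $Y_0=y_0$ and
$$Y_j(s)=y_0(s)\int_0^sy_1Y_{j-1}+y_1(s)\int_s^{s_*}y_0Y_{j-1},\qquad1\le j\le J .$$
Then $Y_j''+VY_j=-Y_{j-1}$. For real $\nu$ and $j<\nu$, an induction on this formula gives
\begin{equation}\label{Y1}
Y_j=\mathfrak a_js^{\frac12-\nu+2j}+O_1\big(s^{\frac12-\nu+2j+\epsilon}\big),\qquad\mathfrak a_0=\frac1{2\nu},\quad\mathfrak a_j=\frac{\mathfrak a_{j-1}}{4j(\nu-j)} .
\end{equation}
If $\nu$ is a positive integer, then $y_0Y_{\nu-1}=\cc s^{-1}+O(s^{\epsilon-1})$, because $\mathfrak a_0\mathfrak a_{\nu-1}=\cc$. If $\nu=0$, then $y^{-2}=s^{-1}+O(s^{\epsilon-1})$. In both cases
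\begin{equation}\label{Y2}
Y_\nu=-\cc\,y_1\ln s+O_1\big(s^{\frac12+\nu}\big),\qquad\nu\in\NN .
\end{equation}

Let $\mathcal X^\sigma$ be the Hilbert space of the pairs $(\varphi_0^+,\varphi_1^+)$ such that
$$\varphi_0^+\in\HH^{\sigma-\frac12+\nu'},\qquad\varphi_1^++\cc A^J(\ln\Lambda)\varphi_0^+\in\HH^{\sigma-\frac12-\nu'} .$$

\begin{Theorem}[$C^0$-Big Crunch, Big Rip, Sudden Singularity]\label{T1}
Assume (\ref{a}) with $l=2$ and $\eta_0^+<1$, and let $\xi,\sigma\in\RR$, $m\ge0$. Let $\sigma'<\sigma-\max(1,\frac12+\nu')$, equality being allowed if $\nu\notin\NN$. For each solution $\varphi$ of (\ref{eq}) with data in $\HH^\sigma\times\HH^{\sigma-1}$, there is a unique $(\varphi_0^+,\varphi_1^+)\in\mathcal X^\sigma$ such that, as $s\to0$,
\begin{equation}\label{as}
\varphi=\sum_{j=0}^JY_j(s)A^j\varphi_0^++y_1(s)\varphi_1^++\mathcal R,\qquad\|\mathcal R\|_{\HH^{\sigma'}}+s\|\partial_s\mathcal R\|_{\HH^{\sigma'}}=o\big(s^{\frac12+\nu'}\big).
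\end{equation}
The map $W_+:(\varphi,\partial_\tau\varphi)|_{\tau=0}\mapsto(\varphi_0^+,\varphi_1^+)$ is an isomorphism from $\HH^\sigma\times\HH^{\sigma-1}$ onto $\mathcal X^\sigma$.

If $q>0$, then $\varphi\to0$ in $\HH^\sigma$. If $q=0$, in particular at every Sudden Singularity and for the conformal coupling, then $\mathcal X^\sigma=\HH^\sigma\times\HH^{\sigma-1}$ and
\begin{equation}\label{as0}
\varphi\to\varphi_0^+\ \text{ in }\HH^\sigma,\qquad\partial_s\varphi-y_0'(s)\varphi_0^+\to\varphi_1^+\ \text{ in }\HH^{\sigma-1}.
\end{equation}
\end{Theorem}

\begin{proof}
Put $x=\ell s$ and
$$f_0=\ell^{\frac12-\nu'}\Big(\sum_{j\le J}\lambda^jY_j-\cc\lambda^J(\ln\ell)\,y_1\Big),\qquad f_1=\ell^{\frac12+\nu'}y_1 .$$
Since $|\lambda|\lesssim\ell^2$, the estimates above give, uniformly in $\lambda$ and $s\le s_*$,
\begin{equation}\label{f}
f_0=O_1\Big((1+\cc|\ln x|)\sum_{j\le J}x^{\frac12-\nu'+2j}\Big),\qquad f_1=O_1\big(x^{\frac12+\nu'}\big).
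\end{equation}
The errors $e_i=(\partial_s^2+V+\lambda)f_i$ are
$$e_0=\ell^{\frac12-\nu'}\lambda^{J+1}\big(Y_J-\cc(\ln\ell)y_1\big),\qquad e_1=\lambda f_1 .$$
Take $\epsilon<2(J+1-\nu')$. Then both errors are $O(\ell^2x^{\nu'-\frac32+\epsilon})$ for $x\le s_*$. We solve
$$r_i(s)=-\int_0^sG(s,r)\big(e_i+\lambda r_i\big)(r)\,dr$$
on $x\le x_*$, in the norm $\sup x^{-\frac12-\nu'-\epsilon}|r_i|$. By (\ref{G2}) the source term is uniformly bounded and the linear part has norm $O(x_*^2)$. So there is $x_*\le s_*$, independent of $\lambda$, for which we get real solutions $F_i=f_i+r_i$ of (\ref{mode}), continuous in $\lambda$, with
\begin{equation}\label{F}
F_i=f_i+O_1\big(x^{\frac12+\nu'+\epsilon}\big),\qquad x\le x_* .
\end{equation}
Letting $s\to0$ with $\lambda$ fixed, we find $[F_0,F_1]=\ell[y_0,y_1]=\ell$.

At $x=x_*$, the matrix with columns $(F_i,\ell^{-1}F_i')$ is therefore uniformly bounded and has determinant one. Its inverse is then uniformly bounded as well. Moreover $\ell^{-1}\int_{x_*/\ell}^{\tau_+}|V-N|\,ds\lesssim1$. Let $\psi=\mu_0F_0+\mu_1F_1$ be any solution, and let $E$ be the value of $E_\psi$ at $\tau=0$. By (\ref{en}),
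\begin{equation}\label{two}
|\mu_0|+|\mu_1|\asymp E_\psi\asymp E\qquad\text{for }x_*/\ell\le s\le\tau_+ .
\end{equation}
Define the asymptotic data of the mode by
$$\psi_0^+=\ell^{\frac12-\nu'}\mu_0,\qquad\psi_1^++\cc\lambda^J(\ln\ell)\psi_0^+=\ell^{\frac12+\nu'}\mu_1 .$$
Multiplying (\ref{two}) by $\ell^\sigma$ and taking $L^2$ norms shows that $W_+$ is an isomorphism onto $\mathcal X^\sigma$.

The mode of $\mathcal R$ is $\psi-\mu_0f_0-\mu_1f_1$, and we denote it by the same letter. We estimate it by (\ref{F}) if $x\le x_*$, and by (\ref{f}) and (\ref{two}) if $x\ge x_*$. Since $J\le\nu'$, this gives
$$s^{-\frac12-\nu'}\big(|\mathcal R|+s|\mathcal R'|\big)\lesssim\ell^{\max(1,\frac12+\nu')}(1+\cc\ln\ell)\,E,\qquad s\le s_* .$$
For each $\lambda$ the left side tends to zero by (\ref{F}). Dominated convergence proves (\ref{as}).

For uniqueness, suppose that (\ref{as}) holds with $\varphi=0$. Taking the Wronskian with $y_1$ and letting $s\to0$ gives $\varphi_0^+=0$. Then $\varphi_1^+=0$, because $|y_1|+s|y_1'|\asymp s^{\frac12+\nu'}$.

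Finally, if $q\ge0$ then $\nu'\le\frac12$, and (\ref{f})--(\ref{two}) give $|\psi|\lesssim E$ for all $s\le\tau_+$. The limit of $\psi$ is $0$ if $q>0$. If $q=0$, then $y_0\to1$ and $y_1'\to1$, and the limit is $\psi_0^+$. Dominated convergence gives the limits in $\HH^\sigma$. The second limit in (\ref{as0}) is (\ref{as}) with $\sigma'=\sigma-1$.
\end{proof}

\section{At a $C^1$-Big Crunch (Without Infrared Cut-Off)}

Now $\eta_0^+\ge1$ and $\tau_+=\infty$. By the Appendix, $V=V_++q\tau^{-2}+O(\tau^{-2-\epsilon})$ for some constants $V_+$ and $\epsilon>0$. The spectral subspaces $\{A+V_+\ge\delta\}$, $\delta>0$, are treated in \cite{B}. We determine what happens as $\delta\to0$, and we include the rest of the spectrum.

Let $D=|A+V_+|^{1/2}$. Let $\HH^\sigma_>$ and $\HH_<$ be the parts of $\HH^\sigma$ on which $A+V_+$ is respectively positive and negative. The second does not depend on $\sigma$. Put $\rho(k)=1$ for $k\ge1$, and for $0<k\le1$
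$$\rho(k)=k^{\frac12-\Re\nu}\quad(\nu\ne0),\qquad\rho(k)=k^{\frac12}(1+|\ln k|)\quad(\nu=0).$$
If $\HH$ is one of these spaces, $\rho^{\pm1}\HH$ denotes the Hilbert space with norm $\|\rho(D)^{\mp1}\cdot\|_\HH$. Since asymptotic data need not lie in $L^2$, we say that a limit holds \emph{locally} if it holds after applying $\mathbf 1_{[\delta,\infty)}(D)$, for every $\delta>0$.

\begin{Theorem}[$C^1$-Big Crunch]\label{T2}
Assume (\ref{a}) with $l=2$ and $\eta_0^+\ge1$, and let $\xi,\sigma\in\RR$, $m\ge0$.

(i) There is a real Borel function $\vartheta$ with the following property. For each solution with data in $\HH^\sigma_>\times\HH_>^{\sigma-1}$, there is a unique pair $(\varphi_0^+,\varphi_1^+)$ such that
$$\varphi(\tau)-\cos\big(\tau D+\vartheta(D)\big)\varphi_0^+-D^{-1}\sin\big(\tau D+\vartheta(D)\big)\varphi_1^+$$
and its derivative tend to zero locally in $\HH^\sigma\times\HH^{\sigma-1}$. This defines an isomorphism from $\HH^\sigma_>\times\HH_>^{\sigma-1}$ onto $\rho^{-1}\HH^\sigma_>\times\rho\,\HH^{\sigma-1}_>$.

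(ii) For data in $\HH_<\times\HH_<$, the local limit $\varphi_1^+=\lim2De^{-\tau D}\varphi(\tau)$ exists and defines a continuous surjection onto $\rho\,\HH_<$. On the kernel of this map, the local limit $\varphi_0^+=\lim e^{\tau D}\varphi(\tau)$ exists and defines an isomorphism onto $\rho^{-1}\HH_<$.

(iii) There is a basis $z_0,z_1$ of solutions of $z''+(V-V_+)z=0$, asymptotic to $\tau^{\frac12\pm\nu}$, or to $\tau^{\frac12}\ln\tau$ and $\tau^{\frac12}$ if $\nu=0$. For data in $(\ker D)^2$, the formula $\varphi=z_0\varphi_0^++z_1\varphi_1^+$ defines an isomorphism of $(\ker D)^2$.
\end{Theorem}

Write $\lambda+V_+=z^2$, with $z=k$ or $z=ik$ and $k>0$. In the second case $k$ is bounded. Since $V-V_+\in L^1(0,\infty)$, equation (\ref{mode}) has a Jost solution $F\sim e^{iz\tau}$. The proof rests on its size at low energy, which we obtain by comparison with a Bessel equation, as is usual for inverse square tails (see \cite{CSST}).

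\begin{Lemma}\label{jost}
We have $E_F(0)\asymp\rho(k)$.
\end{Lemma}

\begin{proof}
First let $k$ be bounded away from zero. If $z=k$, the logarithmic derivative of $|F|^2+k^{-2}|F'|^2$ is bounded by $|V-V_+|/k$, which proves the claim. If $z=ik$, it follows by continuity and compactness.

For small $k$ put $x=k\tau$, $H(x)=h(zx/k)$ and $M(x)=\rho(x)e^{-x\Im z/k}$. Write $|f|_x=|f(x)|+\min(1,x)|f'(x)|$. The asymptotics of $h$ give $|H|_x\asymp M(x)$. Let $\Gamma(\cdot,y)$ solve the same equation as $H$, with Cauchy data $(0,1)$ at $y$. We claim that
\begin{equation}\label{Gam}
|\Gamma(\cdot,y)|_x\lesssim y\big(1+\ln(y/x)\big)\frac{M(x)}{M(y)},\qquad x\le y .
\end{equation}
If $\nu$ is real, then $|H|\asymp M$ and $\Gamma(x,y)=-H(x)H(y)\int_x^yH^{-2}$. So (\ref{Gam}) holds because $M^2(x)/x$ is non-increasing. If $\nu$ is imaginary, there is a second solution $\tilde H$, namely $\bar H$ or $\sqrt xI_\nu(x)$, with $|\tilde H|_x\lesssim\rho(x)e^{x\Im z/k}$. Hence $|\Gamma(\cdot,y)|_x\lesssim\rho^2(y)M(x)/M(y)$, and $\rho^2(y)\le y$.

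The function $f(x)=F(x/k)$ is obtained by solving
$$f(x)=H(x)+\int_x^\infty\Gamma(x,y)p(y)f(y)\,dy,$$
where $p(y)=k^{-2}(V(y/k)-V_+)-qy^{-2}=O(k^\epsilon y^{-2-\epsilon})$ for $y\ge k$. Now $\int_x^\infty y(1+\ln(y/x))|p(y)|\,dy\lesssim\tau^{-\epsilon}$. Iteration gives $|f-H|_x\lesssim\tau^{-\epsilon}M(x)$ for large $\tau$, uniformly in $k$. For a fixed large $\tau_*$ and $k\le1/\tau_*$ we obtain $|F(\tau_*)|+\tau_*|F'(\tau_*)|\asymp\rho(k)$. We conclude with (\ref{en}) on $[0,\tau_*]$.
\end{proof}

\begin{proof}[Proof of the Theorem]
For $z=k$, choose $\vartheta(k)$ such that $e^{2i\vartheta}(F(0)^2+\ell^{-2}F'(0)^2)\ge0$, and write $e^{i\vartheta}F=C+iS$ with $C,S$ real. At $\tau=0$, the vectors $(C,C'/\ell)$ and $(S,S'/\ell)$ are orthogonal, and the first is at least as long as the second. Their determinant is $k/\ell$. Thus $E_C(0)\asymp\rho(k)$ and $E_S(0)=k/(\ell E_C(0))$. For $\psi=\psi_0^+C+\psi_1^+S/k$ we get
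$$E_\psi(0)^2\asymp\rho(k)^2|\psi_0^+|^2+\ell^{-2}\rho(k)^{-2}|\psi_1^+|^2 .$$
Moreover $e^{-ik\tau}(F,F'/(ik))\to(1,1)$ uniformly for $k\ge\delta$. This proves (i).

For $z=ik$, the integrability of $V-V_+$ gives $2ke^{-k\tau}\psi\to[F,\psi]$, with $|e^{-k\tau}\psi|\le C_\delta E_\psi(0)$ for $k\ge\delta$. By the Lemma, the linear form $\psi\mapsto[F,\psi]$ has norm $\asymp\rho(k)$. Its kernel consists of the $\psi=\psi_0^+F$, for which $E_\psi(0)\asymp\rho(k)|\psi_0^+|$. This proves (ii).

For (iii), put $z(\tau)=\tau y(1/\tau)$. Then $y''+(qs^{-2}+O(s^{\epsilon-2}))y=0$, and we take suitable combinations of the solutions $y_0,y_1$ constructed in Section \ref{S3}.
\end{proof}

\section{Quantum Field}

In this section $\KK$ is $C^\infty$ (see Remark \ref{rem} for $C^2$ metrics). Let $L=[d/2]$. We assume that $V\in C^L(\tau_-,\tau_+)$, and that
\begin{align}
V&=V_\pm+q_\pm s^{-2}+b_\pm s^{\kappa_\pm-2}+o_L(s^{\kappa_\pm-2}),\quad s=|\tau-\tau_\pm|,&&\text{if $\tau_\pm$ is finite,}\label{H1}\\
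\partial_\tau^j(V-V_\pm)&=O(\tau^{-2}),\quad j\le L,&&\text{if $\tau_\pm$ is infinite.}\label{H2}
\end{align}
Here $\kappa_\pm>0$, and we put $\kappa_\pm=\infty$ at an infinite end. By the Appendix, these assumptions follow from (\ref{a}) with $l=\max(2,L)$ if $\xi=\xi_c$, and with $l=L+2$ otherwise. This is no more regularity than in \cite{B}. If $\kappa_\pm<2$, the constant $V_\pm$ may be chosen freely. If $\kappa_\pm=2$, we absorb $b_\pm$ in $V_\pm$. We allow $b_\pm=0$, in which case $\kappa_\pm$ is only a lower bound for the order of the singular term.

As in \cite{B}, particles are defined for $\lambda\ge\delta$, where $\delta>-\min(V_-,V_+)$ is fixed. Put $k_\pm=\sqrt{\lambda+V_\pm}$. The positive frequency modes are $w_\pm=(2k_\pm)^{-1/2}e^{ik_\pm\tau}$ at an infinite end, and
$$w_-=(2k_-)^{-\frac12}\,h_-\big(k_-(\tau-\tau_-)\big),\qquad w_+=(2k_+)^{-\frac12}\,\overline{h_+\big(k_+(\tau_+-\tau)\big)}$$
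at a finite end, where $h_\pm$ is (\ref{h}) with index $\nu_\pm$. In all cases $[w_\pm,\bar w_\pm]=-i$. If $q_\pm=0$, these are the exponentials used in \cite{B}. If $q_\pm\ne0$, they define the usual Hankel vacuum of a power law universe \cite{FP}.

Let $\psi_-$ and $\psi_+$ be the solutions of (\ref{mode}) with the Cauchy data of $w_-$ at $\tau_1$ and of $w_+$ at $\tau_2$, respectively. The number of particles created in the mode $\lambda$ is
$$n(\lambda)=\limsup_{(\tau_1,\tau_2)\to(\tau_-,\tau_+)}\big|[\psi_+,\psi_-]\big|^2\in[0,\infty].$$
We shall see that this is a true limit, the squared modulus of the Bogoliubov coefficient, when $\kappa_\pm>2\Re\nu_\pm$.

For a bounded operator $\Psi$, let $\mm_\Psi$ be the measure $\Omega\mapsto\|\mathbf 1_\Omega(\Lambda)\Psi\|_{HS}^2$ in the variable $\ell$. For $f\in C_0^\infty(\KK)$, acting by multiplication, put
$$\mathcal N(f)=\int_{\lambda\ge\delta}n(\lambda)\,d\mm_f .$$
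This is the integral of $|f|^2$ against the local density of created particles, which is the diagonal of the kernel of $(\mathbf 1_{[\delta,\infty)}n)(A)$. If $\KK$ is compact and $\lambda_j$ are the eigenvalues of $A$, the total number is $\mathcal N=\mathcal N(1)=\sum_{\lambda_j\ge\delta}n(\lambda_j)$. In the cases considered in \cite{B} it is the number studied there. By Shale's theorem \cite{S}, its finiteness is equivalent to the unitary implementability of the scattering operator.

Let $T=\tau_+-\tau_-$. At a finite end with $\kappa_\pm>2\Re\nu_\pm$ we define the real amplitude
\begin{equation}\label{Bpm}
B_\pm=\frac{b_\pm}\pi\int_0^\infty y^{\kappa_\pm-1}K_{\nu_\pm}(y)^2\,dy .
\end{equation}
It vanishes iff $b_\pm=0$. For $q_\pm=0$ it equals $2^{-\kappa_\pm}\Gamma(\kappa_\pm-1)b_\pm$, where $\Gamma$ is Euler's function.

\begin{Theorem}\label{T3}
Assume (\ref{H1}) and (\ref{H2}).

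(i) If (\ref{crit}) holds, then $\mathcal N(f)<\infty$ for every $f\in C_0^\infty(\KK)$. In particular $\mathcal N<\infty$ if $\KK$ is compact.

(ii) If $\kappa_\pm\le2\Re\nu_\pm$ and $b_\pm\ne0$ at one of the ends, then $n(\lambda)=\infty$ for every $\lambda\ge\delta$.

(iii) Suppose that $\kappa_\pm>2\Re\nu_\pm$ at both ends, and that $\kappa=\min(\kappa_-,\kappa_+)\le d/2$ is attained at an end where $b_\pm\ne0$. If $\KK$ is not compact, then $\mathcal N(f)=\infty$ for every $f\ne0$. If $\KK$ is compact, then $\mathcal N=\infty$, unless the following resonance holds:
\begin{equation}\label{res}
\kappa_-=\kappa_+\in\tfrac12\NN,\qquad\text{the geodesic flow is $2T$-periodic},\qquad B_+e^{2iT\sqrt{\lambda_j}}\to B_-e^{i\pi\kappa}.
\end{equation}

(iv) This exception cannot be removed. For $a(t)=\sqrt{1-t^2}$, $\KK$ the unit sphere $S^9$, $\xi=\xi_c$ and $m>0$, we have $\kappa_\pm=4<d/2$ and $b_\pm\ne0$, but $\mathcal N<\infty$.
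\end{Theorem}

The main step is the following formula. The principle that high frequency reflection comes from the singular points of the potential is well known, see Berry \cite{Be}. Hillairet and Marzuola \cite{HM} match WKB solutions at a power singularity. Here we must also allow the inverse square term, and we have only $L$ derivatives.

\begin{Proposition}\label{P}
Assume that $\kappa_\pm>2\Re\nu_\pm$ at both ends. Then $n$ is locally bounded on $[\delta,\infty)$. Let $0<\kappa\le\min(\kappa_-,\kappa_+)$ with $\kappa<L+1$. Put $\tilde B_\pm=B_\pm$ if $\kappa_\pm=\kappa$, and $\tilde B_\pm=0$ otherwise. Then, as $k=\sqrt\lambda\to\infty$,
\begin{equation}\label{beta}
n(\lambda)=k^{-2\kappa}\Big(\big|\tilde B_+e^{2ikT}-\tilde B_-e^{i\pi\kappa}\big|^2+o(1)\Big),
\end{equation}
where $e^{2ikT}$ is replaced by $1$ if $T=\infty$.
\end{Proposition}

\begin{proof}
(1) \emph{A global comparison mode.} The derivative of $\arg w_\pm$ is $\omega_\pm=1/(2|w_\pm|^2)$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ near $\tau_-$ and to $0$ near $\tau_+$. Put
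$$\omega=\chi\omega_-+(1-\chi)\omega_+,\qquad v=\frac1{2\omega},\qquad w=\sqrt v\,e^{i\Phi},\qquad\Phi'=\omega .$$
We choose the primitive $\Phi$ so that $w=w_-$ near $\tau_-$. Then $w=e^{i\theta}w_+$ near $\tau_+$, for some real $\theta$. On compact intervals, $\omega_\pm-k$ and $\omega-k$ are $O(k^{-1})$ with all their derivatives, by the expansion of $h$. Since $\arg h(x)=x+O(x^{-1})$, it follows that
\begin{equation}\label{theta}
e^{i\theta}=e^{ikT}+O(k^{-1})\qquad\text{if }T<\infty .
\end{equation}
We have $[w,\bar w]=-i$ and $w''+\Omega w=0$, where $\Omega=\omega^2-\omega^{1/2}(\omega^{-1/2})''$. Let $P=\lambda+V-\Omega$. It equals $V-V_\pm-q_\pm s^{-2}$ near a finite end, and $V-V_\pm$ near an infinite end. On compact intervals it is bounded in $C^L$ as $k\to\infty$.

Write a solution of (\ref{mode}) as $\psi=\mathsf aw+\mathsf b\bar w$, with $\psi'=\mathsf aw'+\mathsf b\bar w'$. Then $\mathsf a'=iP\bar w\psi$ and $\mathsf b'=-iPw\psi$. The coefficients of this system have modulus $|P|v$. This function is integrable, locally uniformly in $\lambda\ge\delta$, because $\kappa_\pm>2\Re\nu_\pm$. So the propagator of the system extends continuously to both ends. For the solution with $(\mathsf a,\mathsf b)(\tau_-)=(1,0)$ we get $n=|\mathsf b(\tau_+)|^2$, which is locally bounded.

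Since $|\mathsf a|^2-|\mathsf b|^2=1$, the functions $r=\mathsf b/\mathsf a$ and $z=e^{-2i\Phi}r$ have modulus less than one. They satisfy
\begin{equation}\label{ric}
r'=-iP(w+r\bar w)^2,\qquad z=ivz'-Pv^2(1+z)^2,\qquad n=\frac{|r(\tau_+)|^2}{1-|r(\tau_+)|^2}.
\end{equation}

(2) \emph{The oscillatory zone.} Put
$$\varsigma=\min(1,\tau-\tau_-,\tau_+-\tau),\qquad p=\varsigma^{\kappa-2}(1+\tau^2)^{-1}.$$
For $R\ge1$ and $k$ large, let $I_R$ be the interval where $k\varsigma\ge R$, and let $\tau_\pm^R$ be its endpoints. At an infinite end, $\tau^R_\pm=\tau_\pm$. On $I_1$ we have
$$v\asymp k^{-1},\qquad|v^{(i)}|\lesssim k^{-1}\varsigma^{-i},\qquad|P^{(i)}|\lesssim p\,\varsigma^{-i}\quad(i\le L).$$
Define $\zeta_0=0$, $\zeta_{j+1}=iv\zeta_j'-Pv^2(1+\zeta_j)^2$ and $\mathcal E_j=\zeta_{j+1}-\zeta_j$. Then $\mathcal E_0=-Pv^2$ and
$$\mathcal E_j=iv\mathcal E_{j-1}'-Pv^2(2+\zeta_j+\zeta_{j-1})\mathcal E_{j-1}.$$
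Since $pk^{-2}\le(k\varsigma)^{-1}\le1$ on $I_1$, an induction on $j$ gives there
\begin{equation}\label{Ej}
|\mathcal E_j^{(i)}|\lesssim pk^{-2}(k\varsigma)^{-j}\varsigma^{-i},\qquad i+j\le L .
\end{equation}
In particular $\zeta=\zeta_L$ is $C^1$ and uniformly bounded, and it tends to zero at an infinite end. By (\ref{ric}), $X=r-e^{2i\Phi}\zeta$ solves
\begin{equation}\label{X}
X'=-iPv(2+z+\zeta)X+ie^{2i\Phi}v^{-1}\mathcal E_L .
\end{equation}
Because $0<\kappa<L+1$, we have $\int_{I_1}|P|v\to0$ as $k\to\infty$, and
$$\int_{I_R}v^{-1}|\mathcal E_L|\lesssim k^{-1-L}\int_{I_R}p\,\varsigma^{-L}\lesssim R^{\kappa-1-L}k^{-\kappa}.$$
Therefore, with a constant in the last term that is independent of $R$,
\begin{equation}\label{transport}
X(\tau_+^R)=(1+o(1))X(\tau_-^R)+O\big(R^{\kappa-1-L}k^{-\kappa}\big).
\end{equation}

(3) \emph{The singular zones.} We fix $R$ and let $k\to\infty$. Suppose first that $\kappa_-=\kappa$. Put $x=k_-(\tau-\tau_-)$, and drop the index from $h_-$, $b_-$, $\nu_-$. Let
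$$v_0=\tfrac12|h|^2,\qquad\mathcal D=iv_0\partial_x,\qquad\phi=bx^{\kappa-2}v_0^2,\qquad Z=-\sum_{j=0}^{L-1}\mathcal D^j\phi .$$
In this variable $iv\partial_\tau=\mathcal D$, and $k^\kappa Pv^2\to\phi$ in $C^L_{loc}(0,\infty)$ by (\ref{H1}). The nonlinear terms in the recursion for $\zeta_j$ are $O(k^{-2\kappa})$, together with the derivatives that are needed. Hence $k^\kappa\zeta\to Z$ locally uniformly.

On $(\tau_-,\tau_-^R]$ we have $\int|P|v=O(k^{-\kappa})$. So (\ref{ric}) gives first $r=O(k^{-\kappa})$, and then $r=-i\int_{\tau_-}^\tau Pw^2+O(k^{-2\kappa})$. Also $e^{2i\Phi}=h/\bar h$, and $x\to R$ at $\tau_-^R$. By dominated convergence,
\begin{equation}\label{Im}
k^\kappa X(\tau_-^R)\to\mathcal I_-(R):=-\frac{ib}2\int_0^Rx^{\kappa-2}h^2\,dx-\frac{h(R)}{\overline{h(R)}}Z(R).
\end{equation}
If $\kappa<\kappa_-<\infty$, the same bounds give $X(\tau_-^R)=O(k^{-\kappa_-})$. If $\tau_-=-\infty$, then $X(\tau_-)=0$. In these two cases we put $\mathcal I_-=0$.

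In every case, (\ref{Ej}) and (\ref{transport}) now give $r(\tau_+^R)=O(k^{-\kappa})$. We repeat the computation at the future end, with $x=k_+(\tau_+-\tau)$. There $iv\partial_\tau=-\mathcal D$ and $w=e^{i\theta}(2k_+)^{-1/2}\bar h_+$. So $k^\kappa\zeta\to\bar Z$ if $\kappa_+=\kappa$. Defining $\mathcal I_+$ like $\mathcal I_-$, we obtain in all cases
$$r(\tau_+)-X(\tau_+^R)=-i\int_{\tau_+^R}^{\tau_+}Pw^2+\big(e^{2i\Phi}\zeta\big)(\tau_+^R)+O(k^{-2\kappa})=-k^{-\kappa}e^{2i\theta}\,\overline{\mathcal I_+(R)}+o(k^{-\kappa}).$$
Together with (\ref{transport}) and (\ref{Im}), this yields
\begin{equation}\label{match}
\limsup_{k\to\infty}\Big|k^\kappa r(\tau_+)-\mathcal I_-(R)+e^{2i\theta}\,\overline{\mathcal I_+(R)}\Big|\le CR^{\kappa-1-L}.
\end{equation}

(4) \emph{The limit $R\to\infty$.} Consider an end with $\kappa_\pm=\kappa$, and drop the index. We have $\mathcal DZ=Z+\phi-\mathcal D^L\phi$ and $(h/\bar h)'=iv_0^{-1}h/\bar h$. Hence
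$$\mathcal I'=-i\,(h/\bar h)\,v_0^{-1}\mathcal D^L\phi=O(R^{\kappa-2-L}).$$
This is integrable at infinity. So $\mathcal I(\infty)$ exists, and it equals $\lim_{\varepsilon\to0}\varepsilon\int_1^\infty e^{-\varepsilon R}\mathcal I(R)\,dR$.

The last term of (\ref{Im}) is $e^{2iR}$ times a symbol. Repeated integration by parts shows that its integral against $e^{-\varepsilon R}$ stays bounded, so it does not contribute to the limit. In the other term we apply Fubini's theorem, and then rotate the path of integration to $x=iy$. This is allowed because $e^{-\varepsilon x}h(x)^2$ decays exponentially in the closed first quadrant. We get
$$\mathcal I(\infty)=-\frac{ib}2\lim_{\varepsilon\to0}\int_0^\infty e^{-\varepsilon x}x^{\kappa-2}h^2\,dx=-\frac{ib}\pi\,e^{i\pi(\kappa-1)/2}\int_0^\infty y^{\kappa-1}K_\nu(y)^2\,dy .$$
Thus $\mathcal I_\pm(\infty)=-e^{i\pi\kappa/2}\tilde B_\pm$ in all cases. Letting $R\to\infty$ in (\ref{match}) gives
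$$k^\kappa r(\tau_+)=e^{-i\pi\kappa/2}\big(\tilde B_+e^{2i\theta}-\tilde B_-e^{i\pi\kappa}\big)+o(1).$$
Now (\ref{beta}) follows from (\ref{theta}) and (\ref{ric}). If $T=\infty$, at least one of $\tilde B_\pm$ is zero and $\theta$ plays no role.
\end{proof}

To sum over the modes we use three classical facts. Let $\Psi$ be a classical pseudodifferential operator of order zero on $\KK$, with compactly supported kernel and non-zero principal symbol.
\begin{itemize}
\item[(F1)] (Local Weyl law.) There is $c>0$ such that $\int e^{-\varepsilon^2\ell^2}d\mm_\Psi=\operatorname{Tr}(\Psi^*e^{-\varepsilon^2\Lambda^2}\Psi)\sim c\,\varepsilon^{-d}$ as $\varepsilon\to0$.
\item[(F2)] (Propagation of singularities.) Suppose that the microsupport of $\Psi$ is disjoint from its images under the geodesic flow at times $\pm t_1$. Then the kernel of $\Psi^*\cos(t\Lambda)\Psi$ is smooth in all variables for $t$ near $t_1$.
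\item[(F3)] (Clustering.) If $\KK$ is compact and its geodesic flow is $2T$-periodic, then $e^{2iT\sqrt{\lambda_j}}$ converges to a fourth root of unity.
\end{itemize}
For (F1) and (F2) on a compact manifold see \cite{DG} and \cite[\S29.1]{Ho}. They carry over to a complete manifold by the finite propagation speed of $\cos(t\Lambda)$, see \cite{CGT}. For (F3) see \cite[\S3]{DG} and \cite{CdV}.

\begin{proof}[Proof of the Theorem]
(i) Since $L+1>d/2$, we can apply Proposition \ref{P} with some $\kappa>d/2$. It gives $n\lesssim\ell^{-2\kappa}$. By (F1), $\mm_f([1,\ell])\lesssim\ell^d$. A dyadic summation gives $\mathcal N(f)<\infty$.

(ii) By symmetry we may assume that the end is $\tau_+$. Then $\nu=\nu_+$ is real and positive. Fix $\lambda$ and $\tau_1$. Since $[\psi_-,\bar\psi_-]\ne0$, the solution $\psi_-$ is not a multiple of the real solution $F_1$ of (\ref{F}). Hence $\psi_-\sim cs^{\frac12-\nu}$ with $c\ne0$. Likewise $w_+\sim c's^{\frac12-\nu}$ with $c'\ne0$. Therefore
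$$\frac d{d\tau}[w_+,\psi_-]=-\big(V-V_+-q_+s^{-2}\big)w_+\psi_-\sim-b_+cc's^{\kappa_+-1-2\nu}.$$
The power on the right is not integrable at zero. So $|[\psi_+,\psi_-]|=|[w_+,\psi_-](\tau_2)|\to\infty$ as $\tau_2\to\tau_+$, for every $\tau_1$.

(iii) Put $\Theta(\ell)=|\tilde B_+e^{2iT\ell}-\tilde B_-e^{i\pi\kappa}|^2$, where the $\tilde B_\pm$ are not both zero. Since $\ell-k\to0$, Proposition \ref{P} gives $\ell^{2\kappa}n=\Theta(\ell)+o(1)$. Suppose that $\mathcal N(f)<\infty$ for some $f\ne0$. As $2\kappa\le d$, the function $\varepsilon^d\ell^{2\kappa}e^{-\varepsilon^2\ell^2}$ is uniformly bounded and tends pointwise to zero as $\varepsilon\to0$. Its integral against $n\,d\mm_f$ therefore tends to zero. Using (F1) to control the term $o(1)$, we deduce
\begin{equation}\label{mean}
\varepsilon^d\int\Theta(\ell)\,e^{-\varepsilon^2\ell^2}d\mm_f\to0,\qquad\varepsilon\to0 .
\end{equation}
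By (F1) again, $\liminf_{\ell\to\infty}\Theta=0$. Thus $|\tilde B_+|=|\tilde B_-|\ne0$, so that $\kappa_-=\kappa_+$ and $T<\infty$.

Suppose that some unit covector over $\{f\ne0\}$ is not fixed by the geodesic flow at time $2T$. Choose $\Psi=f\Psi_1$, with $\Psi_1$ of order zero, elliptic at this covector, and with microsupport so small that (F2) applies at $t_1=2T$. Then $\mm_\Psi\le\|\Psi_1\|^2\mm_f$, so (\ref{mean}) holds for $\mm_\Psi$.

Consider the tempered distribution $U(t)=\int e^{it\ell}d\mm_\Psi$. By (F2), its real part is smooth near $2T$. Since $\mm_\Psi$ is supported in $[1,\infty)$, we have $U=2\chi_0(-i\partial_t)\Re U$, where $\chi_0$ is smooth, equal to $1$ near $[1,\infty)$ and to $0$ near $(-\infty,-1]$. This multiplier is pseudolocal, so $U$ is smooth near $2T$. Hence its Gaussian regularization $\int e^{2iT\ell}e^{-\varepsilon^2\ell^2}d\mm_\Psi$ stays bounded as $\varepsilon\to0$. Expanding $\Theta$ and using (F1), we find
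$$\varepsilon^d\int\Theta\,e^{-\varepsilon^2\ell^2}d\mm_\Psi\to c\,(B_+^2+B_-^2)>0,$$
which is a contradiction.

So every geodesic starting in $\{f\ne0\}$ is $2T$-periodic. By the Hopf-Rinow theorem, $\KK$ is then bounded, hence compact. This proves the non-compact case. In the compact case take $f=1$. The whole flow is $2T$-periodic, and by (F3), $e^{2iT\sqrt{\lambda_j}}\to\varpi$ with $\varpi^4=1$. Then (\ref{mean}) forces $B_+\varpi=B_-e^{i\pi\kappa}$. Since the $B_\pm$ are real and non-zero, $2\kappa\in\NN$. This is (\ref{res}).

(iv) With $t_0=0$ we have $\tau_\pm=\pm\pi/2$, $\alpha=\cos\tau$ and $V=m^2\cos^2\tau$. So $V_\pm=q_\pm=0$, $\kappa_\pm=4$ and $b_\pm=m^2$. The eigenvalues of $A=-\Delta_\KK+16$ are the numbers $k^2$ with $k=4,5,\dots$, and their multiplicities are $O(k^8)$.

In the proof of Proposition \ref{P} we now have $v=1/(2k)$, $P=V$ and $\Phi=k(\tau-\tau_-)$. The function $\zeta=\zeta_4$ is smooth and $\pi$-periodic on $\RR$. Uniformly in $\tau$,
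$$\mathcal E_4=O(k^{-6}),\qquad\zeta=-\frac V{4k^2}-\frac{iV'}{8k^3}+O(k^{-4}).$$
Hence $X(\tau_-)=-\zeta(\tau_-)=O(k^{-4})$. Integrating (\ref{X}) over the whole interval gives $X(\tau_+)=X(\tau_-)+O(k^{-5})$. Since $k$ is an integer,
$$r(\tau_+)=e^{2i\pi k}\zeta(\tau_+)-\zeta(\tau_-)+O(k^{-5})=O(k^{-5}).$$
Therefore $\mathcal N\lesssim\sum_kk^8k^{-10}<\infty$.
\end{proof}

\begin{Remark}\label{rem}
Let $\KK$ be compact with a $C^2$ metric. The min-max principle gives $\lambda_j+N\asymp j^{2/d}$ for $j\ge1$, and hence $\int e^{-\varepsilon^2\ell^2}d\mm_1\asymp\varepsilon^{-d}$. For $f=1$, nothing more about $\KK$ is used in (i) and (ii), nor in (iii) when $|\tilde B_+|\ne|\tilde B_-|$. So these statements remain true, and (i) contains all the cases of \cite[Theorem 7.1]{B}.
\end{Remark}

\begin{Remark}
Consider the closed Friedmann universe filled with dust, for which $\KK=S^3$ and $\alpha=1+\cos\tau$ on $(-\pi,\pi)$. For the minimal coupling $\xi=0$ and any mass,
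$$V=m^2\alpha^2-\frac{\alpha''}\alpha=-\frac2{s^2}+\frac56-\frac{s^2}{120}+O_1(s^4).$$
Thus $\nu_\pm=3/2$ and $\kappa_\pm=4$, so (\ref{crit}) holds. Only finitely many particles are created between the Big Bang and the Big Crunch.
\end{Remark}

\section{Conclusion}

At every singularity of the form (\ref{a}), a linear Klein-Gordon field is determined by its asymptotic data, and the space of these data is governed by the single index $\nu$. The finiteness of the particle creation depends on one more exponent $\kappa$, through (\ref{crit}).

When $b_\pm=0$ and the available $\kappa_\pm$ does not satisfy (\ref{crit}), the scale factor has to be expanded further before the criterion applies. Under the resonance (\ref{res}) the leading term of (\ref{beta}) vanishes along the spectrum. We have shown that $\mathcal N$ can then be finite below the threshold, but we have not classified these cases. We have not considered the semilinear equation of \cite{B}.

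\section{Appendix}

We derive from (\ref{a}) the expansions of $V$ at $t_+$. We drop the index $+$ and put $x=t_+-t$.

Let $\eta_0<1$. Integrating $1/a$ gives
$$s=\frac{x^{1-\eta_0}}{c_0(1-\eta_0)}\Big(1-\frac{c_1}{c_0}\,\frac{1-\eta_0}{1+\eta_1-2\eta_0}\,x^{\eta_1-\eta_0}+o_l(x^{\eta_1-\eta_0})\Big).$$
We have $s\partial_s=(sa/x)\,x\partial_x$ and $sa/x=(1-\eta_0)^{-1}+o_l(1)$. So a remainder $o_l(x^p)$ is $o_l(s^{p/(1-\eta_0)})$ as a function of $s$. Put
$$\theta_0=\frac{\eta_0}{1-\eta_0}>-1,\qquad\theta_1=\frac{\eta_1-\eta_0}{1-\eta_0}>0 .$$
Expanding $as^{-\theta_0}$, we find $\alpha=C_0s^{\theta_0}\big(1+C_1s^{\theta_1}+o_l(s^{\theta_1})\big)$, where
$$C_0=c_0\big(c_0(1-\eta_0)\big)^{\theta_0},\qquad C_1=\frac{c_1}{c_0}\,\frac{1+\eta_1-\eta_0}{1+\eta_1-2\eta_0}\big(c_0(1-\eta_0)\big)^{\theta_1}.$$
The last bracket in (\ref{V}) equals $d(d-1)(\partial_s\ln\alpha)^2+2d\,\partial_s^2\ln\alpha$. Its leading term is $d\theta_0((d-1)\theta_0-2)s^{-2}$, which gives (\ref{q}). Altogether,
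\begin{equation}\label{Vexp}
\begin{split}
V=qs^{-2}&+m^2C_0^2s^{2\theta_0}\big(1+2C_1s^{\theta_1}+o_l(s^{\theta_1})\big)\\
&+(\xi-\xi_c)\Big(2dC_1\theta_1\big((d-1)\theta_0+\theta_1-1\big)s^{\theta_1-2}+o_{l-2}(s^{\theta_1-2})\Big).
\end{split}
\end{equation}
This proves the estimate used in Section \ref{S3}, the expansion (\ref{H1}), and the values of $\kappa$ in Figure \ref{fig2}. For the last line of that figure, where $\xi\ne\xi_c$ and $\eta_0\ne0$, we get $b\ne0$ in the following cases:
\begin{itemize}
\item $m>0$ and $\eta_1-\eta_0>2$. Then $\kappa=2/(1-\eta_0)$.
\item $c_1\ne0$, $\eta_1\notin\{1-(d-1)\eta_0,\,2-\eta_0\}$, and either $m=0$ or $\eta_1-\eta_0<2$. Then $\kappa=\theta_1$.
\end{itemize}

Now let $\eta_0\ge1$. In cosmic time, $V=m^2a^2+(\xi-\xi_c)(2da\ddot a+d(d-1)\dot a^2)$. Hence, for small $\epsilon>0$,
$$V=(\xi-\xi_c)c_0^2\,d\eta_0\big((d+1)\eta_0-2\big)x^{2\eta_0-2}+O_j(x^{2\eta_0-2+\epsilon}),$$
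with $j=l$ if $\xi=\xi_c$, and $j=l-2$ otherwise.

If $\eta_0>1$, then $\tau=x^{1-\eta_0}(1+O(x^\epsilon))/(c_0(\eta_0-1))$. So $V_+=0$ and $V=q\tau^{-2}+O(\tau^{-2-\epsilon'})$ for some $\epsilon'>0$. If $\eta_0=1$, then $x\asymp e^{-c_0\tau}$, and $V$ converges exponentially to $V_+=(\xi-\xi_c)c_0^2d(d-1)$. In both cases $\partial_\tau=-(a/x)\,x\partial_x$ with $a/x=O_l(1)$. So the first $j$ derivatives of $V$ are also $O(\tau^{-2})$, which proves (\ref{H2}).

\end{document}
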